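\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\lot}{\otimes^{\mathsf L}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\DD}{\mathsf D}
\newcommand{\RG}{\mathsf R\Gamma}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\superheight}{superheight}
\DeclareMathOperator{\Spec}{Spec}
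\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal lower bounds on levels of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ideal $I$ of a commutative Noetherian local ring $R$, we determine the least level of a finite free complex whose positive homology is $I$-power torsion and whose zeroth homology has an $I$-power torsion minimal generator. The answer is $\gamma(I)+1$, where $\gamma(I)$ is read off from the local cohomology of $R$. The lower bound also holds for flat levels, with no finiteness assumption. One always has $\gamma(I)\gs\dim R-\dim R/I$, which recovers the known versions of the Improved New Intersection Theorem for levels. Flag varieties provide ideals with $\gamma(I)$ arbitrarily large, although $\dim R-\dim R/I$, the superheight of $I$, and the $I$-depth of every module $M\ne IM$ are at most two.
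\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring and $F$ a complex of $R$-modules. Levels, introduced by Avramov, Buchweitz, Iyengar, and Miller \cite{ABIM}, count the layers with zero differential that are needed to build $F$. Taking the layers to be finitely generated free, projective, or flat gives three numbers
\[
\level^R F\gs \level^{\PP}F\gs\level^{\FF}F
\]
(see Section \ref{sec:pre}). A finite free complex of length $n$ has level at most $n+1$, so lower bounds on levels strengthen lower bounds on lengths.

Let $F$ be a finite free complex in nonnegative degrees. Altmann, Grifo, Monta\~no, Sanders, and Vu \cite[Theorem 3.1]{AGMSV} refined the Improved New Intersection Theorem of Evans and Griffith \cite{EG} by proving
\begin{equation}\label{eq:old}\tag{$*$}
\level^R F\gs \dim R-\dim R/I+1
\end{equation}
when $\HH_i(F)$ has finite length for $i\gs1$ and the ideal $I$ kills a minimal generator of $\HH_0(F)$. Avramov, Iyengar, and Neeman \cite[Theorem 4.2]{AIN} allowed the positive homology to be killed by $I$ and obtained the bound $\height I+1$. Building on work of Christensen and Ferraro \cite{CF} on lengths, Kekkou \cite{Ke} then proved \eqref{eq:old} under the hypothesis
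\begin{equation}\label{eq:T}\tag{T}
\begin{gathered}
\HH_i(F)\text{ is $I$-power torsion for all $i\gs1$, and}\\
\text{some minimal generator of $\HH_0(F)$ is $I$-power torsion.}
\end{gathered}
\end{equation}
To our knowledge this is the strongest form of the theorem to date. Its bound is attained for some ideals, such as those generated by part of a system of parameters. This paper finds the best bound for every ideal.

In Section \ref{sec:height} we attach to each proper ideal $I$ its \emph{canonical height} $\gamma(I)$. It is the least $n$ such that the natural morphism $\RG_I R\to k$ is nonzero on the truncation of $\RG_IR$ to cohomological degrees at most $n$. In Section \ref{sec:inter} we prove our main result.

\smallskip
\noindent{\bf Theorem \ref{th:main}.} {\it Let $I$ be a proper ideal of $R$.
\begin{enumerate}
\item[$(1)$] Let $F$ be any complex with $\HH_i(F)=0$ for $i<0$ and $\HH^{i+1}_I(\HH_i(F))=0$ for $i\gs1$. If $\HH_0(F)$ has an $I$-power torsion element outside $\fm\HH_0(F)$, then
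\[
\level^RF\gs\level^{\PP}F\gs\level^{\FF}F\gs\gamma(I)+1.
\]
\item[$(2)$] Some finite free complex $0\to F_{\gamma(I)}\to\cdots\to F_0\to0$ satisfies \eqref{eq:T}. Its three levels equal $\gamma(I)+1$.
\end{enumerate}}
\smallskip

The hypotheses in (1) are weaker than \eqref{eq:T}. By (2), the bound cannot be raised for any pair $(R,I)$, even for finite free complexes satisfying \eqref{eq:T}. Theorem \ref{th:dim} shows that
\[
\dim S-\dim S/IS\ls\gamma(I)\ls\edim R-\dim R/I
\]
for every local homomorphism $R\to S$. Thus Theorem \ref{th:main} contains \eqref{eq:old}, and \eqref{eq:old} is optimal for all ideals of a regular local ring. We also sharpen the superheight bound for perfect complexes in \cite[Theorem 5.1]{ABIM}, and we show that the Canonical Element Theorem implies the Morphic Intersection Theorem, an implication asked about in \cite[Introduction]{AIN}.

In Section \ref{sec:flag} we compute $\gamma(I)$ for ideals coming from flag varieties. The result shows that the gain over the earlier bounds is unbounded.

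\smallskip
\noindent{\bf Theorem \ref{th:flag}.} {\it For each $n\gs2$ and each algebraically closed field $k$, there are a local domain $R$, essentially of finite type over $k$, and an ideal $I$ such that:
\begin{enumerate}
\item[$(1)$] $\gamma(I)=n$;
\item[$(2)$] every $R$-module $M$ with $M\neq IM$ has $\depth(I,M)\ls2$;
\item[$(3)$] $\height I=\dim R-\dim R/I=\superheight I=2$.
\end{enumerate}}
\smallskip

For a perfect complex with support $V(I)$ over this ring, the earlier theorems above give level at least $3$, while Theorem \ref{th:main} gives $n+1$. By (2), no bound by the $I$-depth of a module, big Cohen--Macaulay or otherwise, can close this gap.

As in \cite{AGMSV} and \cite{AIN}, the lower bound comes from the Ghost Lemma. Factoring $\RG_IB\to B$ into ghosts, for a big Cohen--Macaulay module $B$, is the method of \cite[Section 3]{AIN}; we factor $\RG_IR\to k$ instead. The idea of replacing big modules by complexes is developed for $I=\fm$ by Iyengar, Ma, Schwede, and Walker \cite{IMSW}. Also for $I=\fm$, the equivalence of the Improved New Intersection Theorem with the nonvanishing of canonical elements is due to Hochster \cite{Ho2} and Dutta \cite{Du}. Theorem \ref{th:main} and Proposition \ref{pr:canonical} extend that equivalence to all ideals and to levels.

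\section{Preliminaries}\label{sec:pre}

All rings are commutative and Noetherian, and $\DD(R)$ is the derived category of all $R$-modules. We use both lower and upper indices, with $X^q=X_{-q}$.

Fix one of three classes of modules: finitely generated free, projective, or flat. A complex has level $0$ if it is zero in $\DD(R)$. It has level at most $1$ if it is a direct summand of a finite direct sum of shifts of modules in the class. It has level at most $n$ if it is a direct summand of a complex $F$ in an exact triangle $L\to F\to N\to$, where $L$ has level at most $n-1$ and $N$ has level at most $1$. This defines $\level^R$, $\level^{\PP}$, and $\level^{\FF}$, respectively; see \cite[Section 2]{ABIM}. A complex of modules from the class concentrated in degrees $0,\dots,n$ has level at most $n+1$. Levels do not increase under localization.

A morphism in $\DD(R)$ is a \emph{ghost} if it induces zero on homology. The next result is a form of the Ghost Lemma \cite[Theorem 8.3]{Ch}. For $R$-levels it appears in \cite[Section 2]{AIN}, and the same argument applies to flat levels.

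\begin{lemma}[Ghost Lemma]\label{ghost}
Let $g$ be a composition of $n\gs1$ ghosts. If $\level^{\FF}F\ls n$, then $g\lot_RF$ is a ghost.
\end{lemma}

\begin{proof}
The conclusion passes to shifts, finite sums, and summands of $F$, so the case $n=1$ follows from flatness. For $n>1$ we may assume that there is a triangle $L\to F\to N\to$ as above. Write $g=hf$, where $f\colon X\to W$ is a ghost and $h$ is a composition of $n-1$ ghosts. Since $\HH(f\lot_RN)=0$, the image of $\HH(f\lot_RF)$ lies in the image of $\HH(W\lot_RL)\to\HH(W\lot_RF)$. By induction $\HH(h\lot_RL)=0$, so $\HH(h\lot_RF)$ kills that image.
\end{proof}

Upper indices denote \emph{soft} truncations. Thus there is a triangle
\[
X^{\ls n}\lra X\lra X^{>n}\lra,
\]
where the outer terms carry the cohomology of $X$ in degrees $\ls n$ and $>n$. If $\HH^q(Y)=0$ for $q>n$, then every morphism $Y\to X$ factors through $X^{\ls n}$. Lower indices, as in $X_{\gs n}$ and $X_{<n}$, denote \emph{hard} truncations.

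Let $I=(x_1,\dots,x_r)$. We write $C_I$ for the \v Cech complex
\[
0\lra R\lra\bigoplus_iR_{x_i}\lra\cdots\lra R_{x_1\cdots x_r}\lra0,
\]
with $R$ in degree zero, and $t_I\colon C_I\to R$ for the projection. We use the following facts, for which see \cite{Li}. One has $\RG_IX\simeq C_I\otimes_RX$, and its cohomology is the local cohomology $\HH^q_I(X)$. Call $X$ \emph{$I$-torsion} if every element of $\HH(X)$ is killed by a power of $I$. In that case $t_I\otimes_RX$ is a quasi-isomorphism, $X\lot_RY$ is $I$-torsion for all $Y$, and every morphism $X\to Y$ factors through $\RG_IY\to Y$. Finally, $C_I$ is the direct limit of the complexes
\[
K(s)=\Hom_R(K(x_1^s,\dots,x_r^s),R)
\]
dual to Koszul complexes, compatibly with the projections $K(s)\to R$. We set $\depth(I,X)=\inf\{q\mid\HH^q_I(X)\neq0\}$.

When $(R,\fm,k)$ is local, adjunction gives
\begin{equation}\label{eq:adj}
\Hom_{\DD(R)}(X,k)\cong\Hom_k(\HH_0(k\lot_RX),k).
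\end{equation}
In particular, for $\varphi\colon X\to R$, the composition $X\to R\to k$ is nonzero if and only if $\HH_0(k\lot_R\varphi)\neq0$.

\section{Canonical heights and flat levels}\label{sec:height}

Let $(R,\fm,k)$ be a local ring and $I$ a proper ideal. Write $\varepsilon_I\colon C_I\to k$ for the composition of $t_I$ with $R\to k$. It is nonzero in $\DD(R)$, because $k\otimes_Rt_I$ is an isomorphism. The \emph{canonical height} of $I$ is
\[
\gamma(I)=\min\{n\in\BZ\mid \text{the composition } C_I^{\ls n}\to C_I\xrightarrow{\varepsilon_I}k\text{ is nonzero in }\DD(R)\}.
\]
This is a nonnegative integer, and it does not exceed the largest $q$ with $\HH^q_I(R)\ne0$. It depends only on the radical of $I$. By \eqref{eq:adj}, it is the unique $q$ for which $E^\infty_{q,q}\neq0$ in the spectral sequence with $E^2_{p,q}=\Tor^R_p(k,\HH^q_I(R))$ that converges to $\HH(k\otimes_RC_I)=k$. For $c=\depth(I,R)$, the edge map $\Tor_c^R(k,\HH^c_I(R))\to k$ and its Ext analogue were studied by Hellus and Schenzel \cite{HS} and by Mahmood \cite{Mah}. That edge map is nonzero exactly when $\gamma(I)=c$.

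All our lower bounds on levels come from the next theorem.

\begin{theorem}\label{th:flat}
Let $F$ be any complex of $R$-modules. If the natural map
\[
\HH(\varepsilon_I\lot_RF)\colon\HH(\RG_IF)\lra\HH(k\lot_RF)
\]
is nonzero, then $\level^{\FF}F\gs\gamma(I)+1$.
\end{theorem}

\begin{proof}
Set $n=\gamma(I)$. Since $F$ is not zero, we may assume $n\gs1$. The morphism $\varepsilon_I$ vanishes on $C_I^{\ls n-1}$, so it factors through a morphism $g\colon Y\to k$, where $Y=C_I^{>n-1}$. Represent $Y$ by a complex with $Y^q=0$ for $q<n$.

Let $E$ be an injective resolution of $k$, and let $E(j)$ be its subcomplex $E^j\to E^{j+1}\to\cdots$. The cohomology of $E(j)$ is concentrated in degree $j$, so each of the $n$ inclusions
\[
E(n)\lra E(n-1)\lra\cdots\lra E(0)=E
\]
is a ghost. The morphism $g$ is represented by a chain map $Y\to E$, whose image lies in $E(n)$ for degree reasons. Hence $\varepsilon_I$ factors through a composition of $n$ ghosts. If $\level^{\FF}F\ls n$, then Lemma \ref{ghost} gives $\HH(\varepsilon_I\lot_RF)=0$, contrary to the hypothesis.
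\end{proof}

The following reformulation of the definition is convenient.

\begin{lemma}\label{le:witness}
One has $\gamma(I)\ls n$ if and only if there is a morphism $\varphi\colon X\to R$ such that $X$ is $I$-torsion, $\HH^q(X)=0$ for $q>n$, and $\HH_0(k\lot_R\varphi)\neq0$. When such a morphism exists, $X$ can be chosen with $\HH(X)$ finitely generated.
\end{lemma}

\begin{proof}
Any such $\varphi$ factors through $t_I$, and then through $C_I^{\ls n}$. So $\gamma(I)\ls n$ by \eqref{eq:adj}.

Conversely, if $\gamma(I)\ls n$, then $\HH_0(k\lot_RC_I^{\ls n})\to k$ is nonzero. Soft truncation and $\HH_0(k\lot_R-)$ commute with direct limits of complexes. Therefore $\HH_0(k\lot_RK(s)^{\ls n})\to k$ is nonzero for some $s$, and we take $X=K(s)^{\ls n}$.
\end{proof}

\begin{proposition}\label{pr:basic}
Let $I$ and $J$ be proper ideals of $R$.
\begin{enumerate}
\item[$(1)$] If $I\subseteq J$, then $\gamma(I)\ls\gamma(J)$. If $J$ has $e$ generators, then $\gamma(J)\ls e$.
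\item[$(2)$] $\gamma(I+J)\ls\gamma(I)+\gamma(J)$.
\item[$(3)$] If $R\to S$ is a local homomorphism, then $\gamma(IS)\ls\gamma(I)$. Equality holds if $S$ is flat over $R$.
\item[$(4)$] $\gamma(I)$ is the largest value of $\depth(I,M)$ among complexes $M$ for which $\HH_0(M)\to\HH_0(k\lot_RM)$ is nonzero. In particular, $\gamma(I)\gs\depth(I,M)$ for every module $M$ with $M\neq\fm M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varphi\colon X\to R$ and $\psi\colon Y\to R$ as in Lemma \ref{le:witness}, for $(I,\gamma(I))$ and $(J,\gamma(J))$ respectively.

(1) If $I\subseteq J$, then $Y$ is $I$-torsion, so Lemma \ref{le:witness} applies. If $J$ has $e$ generators, then $\HH^q_J(R)=0$ for $q>e$.

(2) The complex $X\lot_RY$ is $(I+J)$-torsion and has no cohomology above degree $\gamma(I)+\gamma(J)$. The K\"unneth formula over $k$ gives $\HH_0(k\lot_R\varphi\lot_R\psi)\neq0$. Apply Lemma \ref{le:witness}.

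(3) Let $\ell$ be the residue field of $S$. The complex $S\lot_RX$ is $IS$-torsion and has no cohomology above degree $\gamma(I)$, and
\[
\HH_0(\ell\lot_S(S\lot_R\varphi))=\ell\otimes_k\HH_0(k\lot_R\varphi)\neq0.
\]
This gives the inequality. If $S$ is flat, then $C_{IS}^{\ls n}=S\otimes_RC_I^{\ls n}$ for every $n$, and the same base change formula gives equality.

(4) Set $n=\gamma(I)$ and let $M$ be as in the statement. By \eqref{eq:adj}, the surjection $R\to k$ factors as $R\to M\to k$. The composition $C_I^{\ls n}\to R\to M$ is therefore nonzero. It factors through $\RG_IM$, hence through $(\RG_IM)^{\ls n}$. So $\depth(I,M)\ls n$.

For the converse, let $M$ be the cone of $C_I^{\ls n-1}\to R$. Then $\RG_IM\simeq C_I^{>n-1}$, so $\depth(I,M)\gs n$. The surjection $R\to k$ extends to $M$ by the definition of $n$. Thus the class of $1$ has nonzero image in $\HH_0(k\lot_RM)$.
\end{proof}

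For $I=\fm$, the condition on $M$ in (4) is the one used in \cite{IMSW} to define complexes of maximal depth.

\section{The optimal Improved New Intersection Theorem}\label{sec:inter}

We keep the local ring $(R,\fm,k)$, except in Corollaries \ref{co:NIT} and \ref{co:MIT}.

\begin{theorem}\label{th:main}
Let $I$ be a proper ideal of $R$.
\begin{enumerate}
\item[$(1)$] Let $F$ be any complex with $\HH_i(F)=0$ for $i<0$ and $\HH^{i+1}_I(\HH_i(F))=0$ for $i\gs1$. If $\HH_0(F)$ has an $I$-power torsion element outside $\fm\HH_0(F)$, then
\[
\level^RF\gs\level^{\PP}F\gs\level^{\FF}F\gs\gamma(I)+1.
\]
\item[$(2)$] Some finite free complex $0\to F_{\gamma(I)}\to\cdots\to F_0\to0$ satisfies \eqref{eq:T}. Its three levels equal $\gamma(I)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $z$ be the given element, and consider the triangle
\[
F'\lra F\lra\HH_0(F)\lra,\qquad\text{where }F'=F^{\ls-1}.
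\]
Filtering $C_I\otimes_RF'$ by the \v Cech degree gives a spectral sequence with second page $\HH^p_I(\HH_i(F'))$ and abutment $\HH_I^{p-i}(F')$. It converges because the filtration is finite. The terms contributing to $\HH^1_I(F')$ are the modules $\HH^{i+1}_I(\HH_i(F))$ with $i\gs1$, so $\HH^1_I(F')=0$.

It follows that $\HH^0_I(F)\to\HH^0_I(\HH_0(F))$ is surjective. Hence $z$ is the image of some $u\in\HH^0_I(F)$ under the natural map $\HH^0_I(F)\to\HH_0(F)$. The image of $u$ in
\[
\HH_0(k\lot_RF)=\HH_0(F)/\fm\HH_0(F)
\]
is the class of $z$, which is nonzero. Theorem \ref{th:flat} now applies.

(2) Set $n=\gamma(I)$ and choose $\varphi\colon X\to R$ as in Lemma \ref{le:witness}, with $\HH(X)$ finitely generated. Replace $X$ by a resolution $P$ consisting of finitely generated free modules, with $P_i=0$ for $i<-n$. Then $\varphi$ is represented by a chain map $P\to R$, that is, by a cycle of degree zero in $P^*=\Hom_R(P,R)$. Put
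\[
F=(P^*)_{\gs0}=\big(0\lra(P_{-n})^*\lra\cdots\lra(P_{-1})^*\lra(P_0)^*\lra0\big),
\]
and let $z\in\HH_0(F)$ be the class of $\varphi$.

If $\fp$ is a prime not containing $I$, then $P_\fp$ is an exact complex of free modules that vanishes in degrees below $-n$. It is therefore contractible, and so is $(P^*)_\fp$. Thus the finitely generated modules $\HH_i(P^*)$ are $I$-power torsion. We have $\HH_i(F)=\HH_i(P^*)$ for $i\gs1$, and $z$ lies in the submodule $\HH_0(P^*)$ of $\HH_0(F)$.

Suppose that $z\in\fm\HH_0(F)$. Then $\varphi\equiv\psi\partial_0^P$ modulo $\fm(P_0)^*$ for some $\psi\in(P_{-1})^*$. So $k\otimes_R\varphi$ vanishes on the cycles in $k\otimes_RP_0$, which contradicts $\HH_0(k\otimes_R\varphi)\neq0$. Hence $z$ is a minimal generator and $F$ satisfies \eqref{eq:T}.

The levels of $F$ are at most $n+1$ because $F$ lies in degrees $0,\dots,n$. They are at least $n+1$ by (1), since torsion modules have no higher local cohomology.
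\end{proof}

\begin{remark}
By Grothendieck vanishing, the condition $\HH^{i+1}_I(\HH_i(F))=0$ also holds when the support of $\HH_i(F)$ has dimension at most $i$. For lengths, hypotheses of this type are classical; compare \cite[Section 9.4]{BH}.

Part (2) concerns the hypothesis \eqref{eq:T}. We do not claim that the bound is always attained under the more restrictive hypothesis of \cite{AGMSV} that the positive homology has finite length.
\end{remark}

The next result explains the name of $\gamma(I)$. Let $P$ be a free resolution of $k$, and let $\Omega^n$ be the cokernel of $P_{n+1}\to P_n$. The projection $P\to P_{\gs n}\simeq\Sigma^n\Omega^n$ induces a map $k=\HH^0_I(P)\to\HH^n_I(\Omega^n)$. Denote the image of $1$ by $\eta_n(I)$.

\begin{proposition}\label{pr:canonical}
For $n\gs0$, one has $\eta_n(I)\neq0$ if and only if $n\ls\gamma(I)$.
\end{proposition}

\begin{proof}
Suppose $\eta_n(I)=0$. The triangle $P_{<n}\to P\to P_{\gs n}\to$ shows that $1\in\HH^0_I(P)$ lifts to $\HH^0_I(P_{<n})$. The image of the lift in $\HH_0(k\otimes_RP_{<n})$ is nonzero, as it maps to $1\in\HH_0(k\otimes_RP)=k$. Theorem \ref{th:flat} gives $n\gs\level^{\FF}P_{<n}\gs\gamma(I)+1$.

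Now suppose $n>\gamma(I)$. Take $F$ and $z$ from the proof of Theorem \ref{th:main}(2), and lift $z$ to $u\in\HH^0_I(F)$ as in the proof of part (1). Choose a map $\HH_0(F)\to k$ sending $z$ to $1$, and lift it to a chain map $F\to P$. This sends $u$ to $1\in\HH^0_I(P)$. The composition $F\to P\to P_{\gs n}$ is zero because $F_i=0$ for $i\gs n$. Hence $\eta_n(I)=0$.
\end{proof}

For $d=\dim R$, the class $\eta_d(\fm)$ is Hochster's canonical element \cite{Ho2}. The Canonical Element Theorem states that it is nonzero. This was proved by Hochster for rings containing a field, and follows in general from the work of Andr\'e \cite{An}. Together with Grothendieck vanishing it gives
\begin{equation}\label{eq:CE}
\gamma(\fm)=\dim R.
\end{equation}
We also use that every local ring has a balanced big Cohen--Macaulay module, that is, a module $B\ne\fm B$ on which every system of parameters is a regular sequence; see \cite{Ho1}, \cite[Section 8.5]{BH}, and \cite{An}.

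\begin{theorem}\label{th:dim}
For every proper ideal $I$ and every local homomorphism $R\to S$,
\[
\dim S-\dim S/IS\ls\gamma(I)\ls\edim R-\dim R/I.
\]
In particular, $\gamma(I)=\height I$ when $R$ is regular.
\end{theorem}

\begin{proof}
For the first inequality we may assume $S=R$, by Proposition \ref{pr:basic}(3). Let $e=\dim R/I$, and let $J$ be generated by $e$ elements that form a system of parameters for $R/I$. The radical of $I+J$ is $\fm$, so \eqref{eq:CE} and Proposition \ref{pr:basic} yield
\[
\dim R=\gamma(I+J)\ls\gamma(I)+\gamma(J)\ls\gamma(I)+e.
\]

For the second inequality, write $\widehat R$ as a quotient of a regular local ring $Q$ with $\dim Q=\edim R$. Let $I'\subseteq Q$ be the preimage of $I\widehat R$. Proposition \ref{pr:basic}(3) gives $\gamma(I)=\gamma(I\widehat R)\ls\gamma(I')$. Choose a prime $\fp\supseteq I'$ with $\dim Q/\fp=\dim R/I$, and let $B$ be a balanced big Cohen--Macaulay module over $Q/\fp$.

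Let $f$ be the flat dimension of $B$ over $Q$. By \cite[Proposition 5.3.F]{AF}, there is a prime $\fq$ of $Q$ with $\Tor_f^{Q_\fq}(k(\fq),B_\fq)\neq0$, and necessarily $\fq\supseteq\fp$. This Tor module is the $f$th Koszul homology of $B_\fq$ on a regular system of parameters of $Q_\fq$. The ideal $\fq$ contains $\height(\fq/\fp)$ elements that are part of a system of parameters of $Q/\fp$, and these form a weak regular sequence on $B_\fq$. Depth sensitivity of the Koszul complex gives
\[
f\ls\height\fq-\height(\fq/\fp)=\height\fp.
\]
Since $I'B=0$, Theorem \ref{th:main}(1) applies to the $Q$-module $B$. Therefore
\[
\gamma(I')+1\ls\level^{\FF}B\ls f+1\ls\edim R-\dim R/I+1.\qedhere
\]
\end{proof}

For finite free complexes satisfying \eqref{eq:T}, the weaker bound $\dim S-\dim S/IS+1$ can also be deduced from \cite[Theorem 4.1]{AIN} by base change. Section \ref{sec:flag} shows that $\gamma(I)+1$ can exceed all of these numbers.

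The \emph{superheight} of $I$ is the supremum of $\height IT$ over Noetherian $R$-algebras $T$ with $IT\neq T$. The next corollary sharpens \cite[Theorem 5.1]{ABIM} for perfect complexes, and \cite[Theorem 3.2]{AGMSV}.

\begin{corollary}\label{co:NIT}
Let $R$ be a Noetherian ring, $F$ a perfect complex with $\HH(F)\neq0$, and $I$ the annihilator of $\HH(F)$. Then
\[
\level^RF\gs\sup_{\fp\supseteq I}\gamma(IR_\fp)+1\gs\superheight I+1.
\]
\end{corollary}

\begin{proof}
For a prime $\fp\supseteq I$, the complex $F_\fp$ is nonzero and $I$-torsion. After a shift, Nakayama's Lemma shows that it satisfies the hypotheses of Theorem \ref{th:main}(1). This proves the first inequality. If $T$ is a Noetherian $R$-algebra and $\fq$ is minimal over $IT$, let $\fp$ be the contraction of $\fq$. Theorem \ref{th:dim}, applied to $R_\fp\to T_\fq$, gives $\gamma(IR_\fp)\gs\height\fq$.
\end{proof}

\begin{corollary}\label{co:MIT}
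Let $R$ be a Noetherian ring and $f\colon G\to F$ a morphism of perfect complexes that factors through an $I$-torsion complex. If $\fp$ is a prime with $k(\fp)\lot_Rf\neq0$, then $\fp\supseteq I$ and
\[
\level^R\Hom_R(G,F)\gs\gamma(IR_\fp)+1\gs\height I+1.
\]
\end{corollary}

\begin{proof}
An $I$-torsion complex vanishes at primes not containing $I$, so $\fp\supseteq I$. Localize at $\fp$ and write $k=k(\fp)$. The morphism $f$ factors through $\RG_IF$, and $\Hom_R(G,\RG_IF)\simeq\RG_I\Hom_R(G,F)$ because $G$ is perfect. So the class of $f$ lifts to $\HH^0_I(\Hom_R(G,F))$. Its image in
\[
\HH_0(k\otimes_R\Hom_R(G,F))=\Hom_{\DD(k)}(k\otimes_RG,k\otimes_RF)
\]
is $k\otimes_Rf\neq0$. Apply Theorem \ref{th:flat} and the first inequality of Theorem \ref{th:dim}.
\end{proof}

\begin{remark}
The outer inequality in Corollary \ref{co:MIT} is the Morphic Intersection Theorem \cite[Theorem 4.1]{AIN}. It is proved there with big Cohen--Macaulay modules, and the authors leave open whether it follows from the Canonical Element Theorem. It does: the only deep input in the proof above is \eqref{eq:CE} for the ring $R_\fp$.
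\end{remark}

\section{Ideals from flag varieties}\label{sec:flag}

Let $k$ be an algebraically closed field, $n\gs2$ an integer, and $G=\SL_n(k)$. For $1\ls i\ls n-1$, consider the $i\times i$ minors of the first $i$ columns of a matrix, as functions on $G$. Let $A\subseteq k[G]$ be the subalgebra generated by all these minors, and let $J_i\subseteq A$ be the ideal generated by those of size $i$. Set
\[
\fn=J_1+\dots+J_{n-1},\qquad J=J_1\cdots J_{n-1},\qquad R=A_\fn,\qquad I=JR.
\]
For example, when $n=3$ one has
\[
A=k[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3),\qquad J=(x_1,x_2,x_3)(y_1,y_2,y_3).
\]

\begin{theorem}\label{th:flag}
With this notation, the following hold.
\begin{enumerate}
\item[$(1)$] $\gamma(I)=n$.
\item[$(2)$] Every $R$-module $M$ with $M\neq IM$ has $\depth(I,M)\ls2$.
\item[$(3)$] $\height I=\dim R-\dim R/I=\superheight I=2$.
\end{enumerate}
\end{theorem}

We first recall some standard geometry; see \cite[Part II]{Ja} and \cite[Chapters 2 and 3]{BK}. Let $X$ be the variety of complete flags in $k^n$. Let $L_i$ be the pullback to $X$ of the Pl\"ucker line bundle on the Grassmannian of $i$-planes, and put $L^a=\bigotimes_iL_i^{a_i}$ for $a\in\BZ^{n-1}$. Grade $A$ by giving the minors of size $i$ the $i$th unit vector as degree. Then
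\[
A=\bigoplus_{a\in\BN^{n-1}}\HH^0(X,L^a),\qquad\text{and}\qquad\HH^0(X,L^a)=0\text{ for }a\notin\BN^{n-1}.
\]
The open set $U=\Spec A\setminus V(J)$ is the torus bundle over $X$ defined by the sheaf of algebras $\bigoplus_{a\in\BZ^{n-1}}L^a$. Consequently
\begin{equation}\label{eq:U}
\HH^j(U,\OO_U)=\bigoplus_{a\in\BZ^{n-1}}\HH^j(X,L^a).
\end{equation}
The inclusion $A\subseteq k[G]$ induces a morphism $\pi\colon G\to U$ that identifies $U$ with $G/N$, where $N$ is the group of upper unitriangular matrices. This morphism is a Zariski locally trivial principal $N$-bundle.

We use two vanishing theorems, both valid in every characteristic. Let $Y$ be a variety of partial flags. First, $\HH^j(Y,\OO_Y)=0$ for $j>0$, by Kempf's theorem. Second, $\HH^j(Y,L^{-1})=0$ for $L$ ample and $j<\dim Y$. In characteristic zero this is Kodaira's theorem, and in positive characteristic it holds because $Y$ is Frobenius split \cite[Sections 1.2 and 2.2]{BK}.

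\begin{lemma}\label{le:weights}
One has $\HH^0_J(A)=\HH^1_J(A)=0$. Moreover, $\HH^q_J(A)_{-a}=0$ for all $q<n$ and all $a\in\BN^{n-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the map $A\to\HH^0(U,\OO_U)$ is bijective, which is the first assertion. For $2\ls q<n$ we have $\HH^q_J(A)_{-a}=\HH^{q-1}(X,L^{-a})$. This vanishes when $a=0$.

When $a\neq0$, let $Y$ be the variety of partial flags whose subspaces have the dimensions $i$ with $a_i>0$, and let $\rho\colon X\to Y$ be the projection. Then $L^a=\rho^*L$ for an ample line bundle $L$ on $Y$. The map $\rho$ is locally trivial and its fibers are products of complete flag varieties, so $\mathsf R\rho_*\OO_X\simeq\OO_Y$. Hence
\[
\HH^{q-1}(X,L^{-a})=\HH^{q-1}(Y,L^{-1}).
\]
The variety $Y$ maps onto a Grassmannian of dimension $i(n-i)\gs n-1$. So $q-1<\dim Y$, and the right side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flag} (1)]
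The ideal $I$ lies in $J_1R$, which has $n$ generators. Proposition \ref{pr:basic}(1) gives $\gamma(I)\ls n$.

Form the \v Cech complex $C_J$ over $A$ on homogeneous generators of $J$, and set $W=C_J^{\ls n-1}$. This is a bounded complex of $\BZ^{n-1}$-graded modules. By Lemma \ref{le:weights}, its graded strand $W_{-a}$ is exact for every $a\in\BN^{n-1}$.

Let $P$ be the minimal graded free resolution of $k=A/\fn$. Each $P_i$ is a direct sum of modules $A(-a)$ with $a\in\BN^{n-1}$. So the strand of internal degree zero of $P_i\otimes_AW$ is a direct sum of complexes $W_{-a}$, and is exact. As $W$ is bounded, the strand of internal degree zero of $P\otimes_AW$ is exact too.

The map $\HH_0(k\lot_AW)\to k$ induced by $W\to A$ is homogeneous, and its target lies in internal degree zero. It is therefore the zero map. Since $W_\fn=C_I^{\ls n-1}$ and $k\lot_AW\simeq k\lot_RW_\fn$, formula \eqref{eq:adj} shows that $C_I^{\ls n-1}\to k$ is zero. Thus $\gamma(I)\gs n$.
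\end{proof}

Part (2) rests on the fact that $U$ is the quotient of an affine variety by a unipotent group.

\begin{lemma}\label{le:chain}
The sheaf $\pi_*\OO_G$ is the union of a chain of $\OO_U$-submodules $\OO_U=\EE_0\subset\EE_1\subset\cdots$ with $\EE_{j+1}/\EE_j\cong\OO_U$ for every $j$.
\end{lemma}

\begin{proof}
Under left translation, $k[N]$ is a rational $N$-module of countable dimension. Since $N$ is unipotent, $k[N]$ is the union of a chain of submodules $k=W_0\subset W_1\subset\cdots$ in which each $W_{j+1}/W_j$ is the trivial one-dimensional module.

Cover $U$ by open sets $V$ over which $\pi$ is trivial. The sheaf $\pi_*\OO_G$ is glued from the sheaves $\OO_V\otimes_kk[N]$ by transition functions with values in $N$, acting by left translation. These preserve the subsheaves $\OO_V\otimes_kW_j$ and act as the identity on the successive quotients. Let $\EE_j$ be the sheaf glued from the $\OO_V\otimes_kW_j$.
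\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flag} (2)]
Suppose $\HH^q_I(M)=0$ for $q\ls2$. We show that $M=IM$. View $M$ as an $A$-module, and let $\mathcal M$ be the associated sheaf on $U$. The hypothesis gives
\[
\HH^0(U,\mathcal M)=M\qquad\text{and}\qquad\Ext^1_{\OO_U}(\OO_U,\mathcal M)=\HH^1(U,\mathcal M)=\HH^2_J(M)=0.
\]
Fix $m\in M$. The corresponding map $\OO_U\to\mathcal M$ extends step by step along the chain of Lemma \ref{le:chain}, and so extends to a map $\pi_*\OO_G\to\mathcal M$. Taking global sections gives an $A$-linear map $\psi\colon k[G]\to M$ with $\psi(1)=m$.

The first $i$ columns of an invertible matrix are linearly independent. Hence $J_i\,k[G]=k[G]$ for every $i$, and so $J\,k[G]=k[G]$. It follows that
\[
m\in\psi(J\,k[G])\subseteq JM=IM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flag} (3)]
Since $R$ is a localization of an affine domain, $\height I=\dim R-\dim R/I$. Lemma \ref{le:weights} gives
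\[
2\ls\depth(I,R)\ls\height I\ls\superheight I.
\]
Let $T$ be a Noetherian $R$-algebra, $\fq$ a prime minimal over $IT$, and $B$ a balanced big Cohen--Macaulay module over $T_\fq$. Then $B\neq IB$. Also $\depth(I,B)=\height\fq$, because $IT_\fq$ is primary to the maximal ideal. Part (2) gives $\height\fq\ls2$.
\end{proof}

Theorems \ref{th:main} and \ref{th:flag} together give an explicit intersection theorem for this ring.

\begin{corollary}
Over the ring $R$ above, every nonzero perfect complex with $I$-power torsion homology has level at least $n+1$. The Koszul complex on the $n$ entries of the first column attains this bound.
\end{corollary}

\begin{proof}
After a shift, Theorem \ref{th:main}(1) applies, and $\gamma(I)=n$. The Koszul complex has length $n$, and its homology is killed by $J_1R\supseteq I$.
\end{proof}

\begin{remark}
The number $2$ in Theorem \ref{th:flag}(2) cannot be lowered in any example with $\gamma(I)\gs2$. Indeed, let $I$ be a proper ideal of any local ring $(R,\fm,k)$, and let $D$ be the ring of sections of the structure sheaf on $\Spec R\setminus V(I)$. Then $\depth(I,D)\gs2$, and there is a triangle $C_I^{\ls1}\to R\to D\to$. If $\gamma(I)\gs2$, the surjection $R\to k$ extends to $D$, and so $D\neq\fm D$.
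\end{remark}

\end{document}
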